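\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{intuition}{Intuition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\dense}{{\textup{dense}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Case}[2]{\par\smallskip\noindent
  \textbf{\boldmath Case #1: #2.}\enspace}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Orbit Propagation via Field Extensions]
{Propagation of Zariski Dense Orbits via Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

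\begin{abstract}
Let $f$ be an endomorphism of a smooth projective variety $X$ over a
number field, with a Zariski dense orbit. Pasten and Silverman proved,
for seven classes of pairs $(X,f)$, that $X$ then has many orbits of
rational points over some finite extension. We give a short proof of
their whole theorem, built on two elementary lemmas about field
extensions. It uses neither Faltings's theorem, nor the dynamical
Mordell--Lang theorem, nor the classification of surfaces. The same
proof carries their result on surfaces to all dimensions, and their
result on simple abelian varieties to all abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $K$, and let
$f:X\to X$ be a $K$-morphism. Suppose that some $P\in X(K)$ has a Zariski
dense forward orbit
\[
\Orbit_f(P)=\{f^n(P):n\ge0\}.
\]
Pasten and Silverman~\cite{PS} conjectured that this one orbit forces the
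existence of many others over a single finite extension $L/K$.

\begin{definition}
Two points of $X(\Kbar)$ are \emph{equivalent} if their forward orbits
meet. The equivalence classes are the \emph{grand orbits}. We write
$X_f^\dense$ for the set of points whose forward orbit is Zariski dense.
\end{definition}

The weakest form of the conjecture, called (B1), is that $X(L)$ stays
Zariski dense when finitely many forward orbits are removed. The form
(C1) says the same of grand orbits. The strongest form, (C3$\forall$), is
that one obtains a Zariski dense set however one picks a point from each
equivalence class in $X_f^\dense(L)$. The main theorem of~\cite{PS}, which
we restate in full as Theorem~\ref{thm:PS}, establishes statements of
this kind in seven cases. We prove it in the following stronger form.

\begin{theorem}\label{thm:intro}
Assume that $X_f^\dense(K)\ne\emptyset$. Over a suitable finite extension
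of $K$\textup:
\begin{itemize}
\item[\textup{(a)}] \textup{(B1)} holds, with no condition on $X$.
\item[\textup{(b)}] \textup{(C1)} holds if $X$ is a projective space or a
K3 surface.
\item[\textup{(c)}] \textup{(C3$\forall$)} holds if $f$ is a linear map of
a projective space, or if $X$ is an abelian variety.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{thm:all}. Parts (b) and (c) are contained in
Theorems~\ref{thm:PN}, \ref{thm:K3} and~\ref{thm:abelian}, together with
Lemma~\ref{lem:formal}.
\end{proof}

\begin{intuition}
When the field grows, the set of points grows but $f$ is still defined
over $K$. Thus $f$ moves a point and its Galois conjugate together, and
the $p$-adic distance between them cannot increase along an orbit.
Likewise, over a local field of large degree a hypersurface has large
codimension, while the powers of an affine map stay in a group of fixed
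dimension.
\end{intuition}

Section~\ref{sec:main} states the theorem of Pasten and Silverman and
compares the two proofs. Section~\ref{sec:lemmas} turns the two
observations above into lemmas, and
Sections~\ref{sec:PN}--\ref{sec:all} treat the various classes of
varieties. Appendix~\ref{app} contains the formal implications that we
need. We end this introduction with two remarks on the literature.

\begin{remark}[Related Work]
For maps of dynamical degree greater than~$1$ on unirational or abelian
varieties, Sano and Shibata~\cite{SS} had earlier constructed Zariski
dense sets of rational points with disjoint orbits. Recently
Pakovich~\cite{Pak} proved (C3$\forall$) for $(\PP^1)^d$ without
extending $K$. He also describes two theorems of Lu, for projective
spaces and for abelian varieties: over some $L$, each proper closed
subset is missed by the $L$-rational grand orbit of some point of $X(L)$.
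For projective space this is stronger than (C1). The point is not
asserted to have a dense orbit, as it must in
Theorem~\ref{thm:intro}(c). We know Lu's results only from the account
in~\cite[\S1]{Pak}, and have not compared proofs.
\end{remark}

\begin{remark}[Borrowed Ideas]
Four steps are taken from~\cite{PS} and reproved here in condensed form:
the use of gaps between canonical heights, the non-periodic rational
curve on a K3 surface, the use of the backward orbit of an automorphism,
and the formal arguments of Appendix~\ref{app}. Comparing $p$-adic
dimensions is also an idea of~\cite[\S7]{PS}, where it rests on $p$-adic
interpolation of orbits as in~\cite{BGT}; see~\cite{ABR,Xie} for related
$p$-adic constructions. Other debts are noted where they occur.
\end{remark}

\section{Notation, Definitions and Main Results}\label{sec:main}

Throughout, $X/K$ is smooth, projective, geometrically irreducible and of
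positive dimension, and $f:X\to X$ is a $K$-morphism. We always assume
\begin{equation*}
\text{there is a point $P\in X_f^\dense(K)$.}\tag{A}
\end{equation*}
Then $f$ is surjective, and so, like every surjective endomorphism of a
projective variety, it is finite. Hypothesis (A) persists when $K$ is
enlarged.

\begin{definition}
Following~\cite{PS}, we consider these statements about a finite
extension $L/K$.
\begin{description}
\item[(B1)] The complement in $X(L)$ of any finite union of forward
orbits is Zariski dense.
\item[(B1$\infty$)] For each closed $Y\subsetneq X$, the complement in
$X(L)$ of $\bigcup_{y\in Y(L)}\Orbit_f(y)$ is Zariski dense.
\item[(C1)] The complement in $X(L)$ of any finite union of grand orbits
is Zariski dense.
\item[(C2$\exists$)] Some complete set of representatives for the
equivalence classes in $X(L)$ is Zariski dense.
\item[(C3$\forall$)] The set $X_f^\dense(L)$ is non-empty, and all complete
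sets of representatives for its equivalence classes are Zariski dense.
\end{description}
\end{definition}

\begin{theorem}[{Pasten--Silverman~\cite[Theorems 1.4 and 2.7]{PS}}]
\label{thm:PS}
In each of the following cases, \textup{(A)} implies the listed
statements over some finite extension of $K$.
\begin{enumerate}
\item $X=\PP^N$ and $\deg f\ge2$\textup:
\textup{(C1), (C2$\exists$)} and \textup{(B1$\infty$)}.
\item $X=\PP^N$ and $\deg f=1$\textup: \textup{(C3$\forall$)}.
\item $X$ is a K3 surface\textup: \textup{(C1)} and \textup{(C2$\exists$)}.
\item $X$ is a geometrically simple abelian variety\textup:
\textup{(C3$\forall$)}.
\item $X$ is rational and $f$ is \'etale\textup: \textup{(B1)}.
\item $X$ is an \'etale quotient of an abelian variety\textup: \textup{(B1)}.
\item $X$ is a surface\textup: \textup{(B1)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:formal}(a), (C1) and (C2$\exists$) are equivalent. So (1)
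and (2) follow from Theorem~\ref{thm:PN}, (3) from Theorem~\ref{thm:K3},
and (4) from Theorem~\ref{thm:abelian}. Theorem~\ref{thm:all} gives (5),
(6) and (7) at once.
\end{proof}

Table~\ref{tab} lists what each proof uses. No result of~\cite{PS} is
assumed below.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{.41\textwidth}
|>{\raggedright\arraybackslash}p{.35\textwidth}|}
\hline
Case & In \cite{PS} & Here\\ \hline
(1) & canonical heights, counting points on subvarieties
& canonical heights, pigeonhole principle\\ \hline
(2) & Jordan form, valuations, linear recurrences
& Lemma~\ref{lem:sweep}\\ \hline
(3) & a rational curve, dynamical Mordell--Lang
& the same curve, Lemma~\ref{lem:conj}\\ \hline
(4) & theorems of Faltings, McQuillan and Frey--Jarden
& Lemma~\ref{lem:sweep}, two classical facts on general type\\ \hline
(5)--(7) & $p$-adic interpolation, theorems of Waldschmidt and Fujiwara,
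classification of surfaces and their endomorphisms
& Chevalley--Weil, bend and break, Lemma~\ref{lem:conj}\\ \hline
\end{tabular}
\medskip
\caption{Ingredients of the two proofs}\label{tab}
\end{table}

\section{Two Uses of a Field Extension}\label{sec:lemmas}

The first lemma separates orbits by the distance from a point to its
conjugate. It rests on the familiar fact that a map with good reduction
does not increase $p$-adic distances; cf.~\cite[Proposition~5.2]{MS}.

\begin{lemma}\label{lem:conj}
Suppose that there is a non-constant $K$-morphism $\gamma_0:\PP^1\to X$
such that $\bigcup_{n\ge0}f^n(\gamma_0(\PP^1))$ is Zariski dense. Let $L/K$
be any quadratic extension. Then \textup{(B1)} holds over $L$. If $f$ is
an automorphism, so does \textup{(C1)}.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $\operatorname{Gal}(L/K)$. Choose a projective model
$\Xcal$ of $X$ over a ring of $S$-integers of $K$ to which $f$ extends,
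and to which $f^{-1}$ extends if $f$ is an automorphism. Fix a prime $w$
of $L$ not above $S$, with residue characteristic $p$ and completed local
ring $R_w$. For $x,y\in X(L_w)=\Xcal(R_w)$ put
\[
e(x,y)=\sup\{k\ge0:\text{$x$ and $y$ agree in $\Xcal(R_w/w^k)$}\}.
\]
This function is finite and locally constant off the diagonal, and tends
to $\infty$ at the diagonal. For $x\in X(L)$ put $e(x)=e(x,\sigma x)$.
Since $f$ commutes with $\sigma$ and with reduction modulo $w^k$,
\begin{equation}\label{eq:mono}
e(f(x))\ge e(x),\quad\text{with equality if $f$ is an automorphism.}
\end{equation}

Let $\Gamma$ be a finite union of forward orbits, or of grand orbits if
$f$ is an automorphism. By~\eqref{eq:mono}, $e$ is non-decreasing along
the $L$-points of a forward orbit, and in the second case it is constant
on the $L$-points of a grand orbit. Hence
\begin{equation}\label{eq:few}
\text{$e$ takes only finitely many values infinitely often on
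$\Gamma\cap X(L)$.}
\end{equation}

Now fix $n$ and let $\gamma=f^n\circ\gamma_0$, which is non-constant
because $f$ is finite. Choose $t\in K$ at which $d\gamma\ne0$, so that
$\gamma$ is injective on a $w$-adic neighborhood of $t$. Choose
$\tau\in L\setminus K$ and put $t_j=t+p^j\tau$. The numbers $t_j$ and
$\sigma t_j$ are distinct and both tend to $t$. So $e(\gamma(t_j))$ is
finite for large $j$ and tends to $\infty$. For each such $j$, local
constancy gives
\[
e\bigl(\gamma(t_j+p^i)\bigr)=e\bigl(\gamma(t_j)\bigr)
\quad\text{for all large $i$.}
\]
Thus $e$ takes infinitely many values infinitely often on $\gamma(L)$, and
\eqref{eq:few} shows that $\gamma(L)\setminus\Gamma$ is infinite. The
Zariski closure of $X(L)\setminus\Gamma$ therefore contains every curve
$f^n(\gamma_0(\PP^1))$, so it is $X$.
\end{proof}

The second lemma says that over a large local field, the powers of an
affine map cannot sweep a hypersurface across an open set.

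\begin{definition}\label{def:local}
Given $g\ge1$ and $M\in\GL_g(K)$, choose a prime $v$ of $K$ at which $M$
and $M^{-1}$ are integral, and a uniformizer $\pi\in K$ at $v$. Put
\[
m=g^2+g+1,\quad F=K_v,\quad E=F(\pi^{1/m}),\quad K_1=K(\pi^{1/m}).
\]
Then $[E:F]=m$, and the number field $K_1$ is $v$-adically dense in $E$.
We write $R_F$ and $R_E$ for the rings of integers and $p$ for the residue
characteristic.
\end{definition}

\begin{lemma}\label{lem:sweep}
Let $\alpha(z)=Mz+\beta$ with $\beta\in F^g$. Let $U/E$ be a smooth
irreducible variety of dimension $g$, and let $\lambda:U(E)\to E^g$ be
locally analytic. If $Y\subsetneq U$ is Zariski closed and
$W\subseteq Y(E)$ is compact, then
\[
\bigcup_{n\in\ZZ}\alpha^n\bigl(\lambda(W)\bigr)
\quad\text{is $v$-adically nowhere dense in $E^g$.}
\]
\end{lemma}

\begin{proof}
Choose $s$ with $\beta\in\pi^{-s}R_F^g$. The affine maps with linear part
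in $\GL_g(R_F)$ and constant term in $\pi^{-s}R_F^g$ form a compact group
$G$ containing $\alpha$. It suffices to show that the compact set
$G\cdot\lambda(W)$ has Haar measure zero in $E^g\cong F^{mg}$.

Stratify $Y$ into smooth locally closed pieces. This writes $G\times Y(E)$
as a finite union of $F$-analytic manifolds of dimension at most
\[
(g^2+g)+m(g-1)=mg-1.
\]
They are covered by countably many balls on which
$(h,y)\mapsto h(\lambda(y))$ is Lipschitz. Let $q=\#(R_F/\pi)$. Each of
these balls is a union of $O(q^{k(mg-1)})$ balls of radius $|\pi|^k$, and
the image of each smaller ball has measure $O(q^{-kmg})$. Now let
$k\to\infty$.
\end{proof}

\section{Projective Space}\label{sec:PN}

\begin{theorem}\label{thm:PN}
Let $f:\PP^N\to\PP^N$ have degree $d$ and satisfy \textup{(A)}.
\begin{itemize}
\item[\textup{(a)}] If $d\ge2$, then \textup{(C1)} holds over every finite
extension of $K$.
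\item[\textup{(b)}] If $d\ge2$, then \textup{(B1$\infty$)} holds over some
finite extension of $K$.
\item[\textup{(c)}] If $d=1$, then \textup{(C3$\forall$)} holds over some
finite extension of $K$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)\enspace
The canonical height~\cite{CS} satisfies $\hat h\circ f=d\hat h$ and
$\hat h=h+O(1)$, where $h$ is the logarithmic Weil height. Its values on a
grand orbit lie in a set of the form $c\cdot d^{\ZZ}$. So on a finite
union $\Gamma$ of grand orbits it takes $O(\log T)$ values in $[1,T]$.
If $\gamma:\PP^1\to\PP^N$ is a line defined over $K$, then
$\hat h(\gamma(n))=\log n+O(1)$ for $n=1,2,\ldots$, and these numbers
include $\gg T$ distinct values in $[1,T]$;
cf.~\cite[Lemma~4.1]{Pak}. Hence every such line has infinitely many
$K$-points outside $\Gamma$. The union of these lines is Zariski dense.

\smallskip\noindent(b)\enspace
Since $f$ is generically $d^N$-to-one, we may choose $L$ so that two
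distinct points of $\PP^N(L)$ have the same image. Take a prime $w$ of $L$
at which $f$ has good reduction and the two points stay distinct. The
reduced self-map of the finite set $\PP^N(\mathbb{F}_w)$ is not injective,
so it omits some value $\xi$. The points of $\PP^N(L)$ reducing to $\xi$
lie outside $f(\PP^N(L))$. They are Zariski dense, since in an affine chart
they form a product of $N$ infinite sets. This proves (b), because
\[
\bigcup_{y\in Y(L)}\Orbit_f(y)\subseteq Y\cup f\bigl(\PP^N(L)\bigr).
\]

\smallskip\noindent(c)\enspace
Put $g=N+1$. Represent $f$ by $M\in\GL_g(K)$ and $P$ by $u\in K^g$. The
orbit of $P$ lies in no hyperplane, so the linear map
\[
K[M]\longrightarrow K^g,\qquad T\longmapsto Tu,
\]
is onto. It is an isomorphism, since $\dim K[M]\le g$. The equation
$\det T=0$ thus defines a hypersurface $H\subset\PP^N$ over $K$. A point
outside $H$ has the form $T(P)$ with $T$ invertible and commuting with $M$,
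so its orbit $T(\Orbit_f(P))$ is Zariski dense. (For diagonal $M$ this is
observed in a footnote in~\cite[\S4]{PS}.)

Use the notation of Definition~\ref{def:local} and take $L=K_1$. Let
$Y\subsetneq\PP^N$ be a closed set defined over $L$, let $\Phi\ne0$ be a
form over $L$ vanishing on $Y\cup H$, and put
$W=\{z\in R_E^g:\Phi(z)=0\}$. By Lemma~\ref{lem:sweep}, with $\lambda$ the
identity and $\beta=0$, the set $\bigcup_{n\in\ZZ}M^nW$ is nowhere dense.
So it omits some $z\in L^g\cap R_E^g$, and then $\Phi(M^nz)\ne0$ for all
$n\in\ZZ$. The point $[z]$ has a Zariski dense orbit, and its grand orbit
misses $Y$. Apply Lemma~\ref{lem:formal}(b).
\end{proof}

\section{K3 Surfaces}

\begin{theorem}\label{thm:K3}
If $X$ is a K3 surface and \textup{(A)} holds, then \textup{(C1)} holds
over a finite extension of $K$.
\end{theorem}

\begin{proof}
We use two standard facts about an effective ample divisor $D$ on
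$X_\Kbar$. By the theorem of Bogomolov and Mumford, $D$ is linearly
equivalent to a sum of rational curves~\cite[Chapter~13, \S1]{Huy}. And the
group of automorphisms fixing the class of $D$ is
finite~\cite[Chapter~5, \S3]{Huy}.

The canonical class is trivial, so $f$ is unramified. As $X$ is
geometrically simply connected, $f$ is an automorphism, and it has infinite
order by (A). If every rational curve were periodic, some iterate of $f$
would fix the class of $D$, which is impossible. So there is a rational
curve $C$ whose images $f^n(C)$ are all distinct, and their union is
Zariski dense. Enlarge $K$ so that $C$ is parametrized over $K$, and apply
Lemma~\ref{lem:conj}.
\end{proof}

\section{Abelian Varieties}

\begin{theorem}\label{thm:abelian}
If $X$ is an abelian variety and \textup{(A)} holds, then
\textup{(C3$\forall$)} holds over a finite extension of $K$.
\end{theorem}

Enlarge $K$ so that the ring $\End(X)$ of group endomorphisms of $X_\Kbar$
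is defined over $K$. Write $f(x)=\varphi(x)+b$, with $\varphi$ an isogeny
and $b\in X(K)$.

We first show that a point independent of $X(K)$ has a dense orbit.
Criteria of this type appear in~\cite{GSa,GSc}. We handle invariant
subvarieties in the manner of~\cite{PR}, by means of two classical facts.
If $Z\subseteq X_\Kbar$ is an irreducible subvariety and $B$ is the identity
component of its stabilizer, then $Z/B$ is a point or is of general
type~\cite[Theorem~10.9]{Ueno}. And a variety of general type has only
finitely many dominant rational self-maps~\cite{KO}.

\begin{lemma}\label{lem:generic}
Let $x\in X(\Kbar)$, and suppose that $\theta(x)\notin X(K)$ for every
non-zero $\theta\in\End(X)$. Then $x\in X_f^\dense$.
\end{lemma}

\begin{proof}
Suppose not. The Zariski closures of the sets $\Orbit_f(f^n(x))$ decrease
with $n$, so they stabilize at a proper closed set that $f$ maps onto
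itself, permuting its components. Hence the orbit of $x$ meets an
irreducible $Z\subsetneq X$ with $f^k(Z)=Z$ for some $k\ge1$.

Let $B\ne X$ be the identity component of the stabilizer of $Z$. From
$Z+\varphi^k(B)=f^k(Z+B)=Z$ we get $\varphi^k(B)\subseteq B$. So $f^k$
induces a surjective self-map of $Z/B$, and two of its iterates coincide by
the facts just quoted. Thus $f^a(x)-f^c(x)\in B$ for some $a>c$.

By Poincar\'e reducibility, some non-zero $\psi\in\End(X)$ kills $B$. The
map $\psi\circ f^a-\psi\circ f^c$ has the form $\theta+b'$ with
$\theta\in\End(X)$ and $b'\in X(K)$, and it vanishes at $x$. The hypothesis
gives $\theta=0$, and then $b'=0$. So $\psi\circ f^a=\psi\circ f^c$, and
$\psi(\Orbit_f(P))$ is finite. This contradicts (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $g=\dim X$ and fix a $K$-basis of the Lie algebra of $X$. Each
$\theta\in\End(X)$ then has a differential $d\theta$, a $g\times g$ matrix
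over $K$ that is non-zero if $\theta\ne0$. Apply
Definition~\ref{def:local} to $M=d\varphi$. The logarithm
\[
\log:X(E)\longrightarrow E^g
\]
is a locally analytic homomorphism and a local isomorphism. It maps $X(F)$
into $F^g$ and satisfies $\log\circ\,\theta=d\theta\circ\log$;
see~\cite[Chapter~III, \S7.6]{Bou}. In particular,
\begin{equation}\label{eq:log}
\log\circ f=\alpha\circ\log,\quad\text{where }\alpha(z)=Mz+\log b.
\end{equation}

We now choose $L$. Near the origin, the points of $X(E)$ that are algebraic
over $K$ are $v$-adically dense: take \'etale coordinates over $K$ and give
them values in $K_1$. So there are finitely many algebraic points of $X(E)$
whose logarithms form a $\QQ_p$-basis of $E^g$. Let $L\subset E$ be the
number field that they generate over $K$. The closure of $\log X(L)$
contains the $\ZZ_p$-span of this basis, which is open in $E^g$.

Let $Y\subsetneq X$ be a closed set defined over $L$. Consider two
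conditions on $z=(z_1,\ldots,z_g)\in E^g$:
\begin{itemize}
\item[(i)] $z\notin\alpha^n(\log Y(E))$ for all $n\in\ZZ$;
\item[(ii)] $1,z_1,\ldots,z_g$ are linearly independent over $F$.
\end{itemize}
Each holds on a dense open subset of $E^g$, the first by
Lemma~\ref{lem:sweep} and the second because $m\ge g+1$. So both hold for
$z=\log x$ with some $x\in X(L)$.

By (i) and~\eqref{eq:log}, $x$ is equivalent to no point of $Y(L)$. If
$\theta(x)\in X(K)$, then $d\theta\cdot z\in F^g$, and (ii) forces
$\theta=0$. So $x\in X_f^\dense$ by Lemma~\ref{lem:generic}. Apply
Lemma~\ref{lem:formal}(b).
\end{proof}

\section{\'Etale Maps}

For an \'etale map, new points can be found among the preimages of the
given orbit.

\begin{theorem}\label{thm:etale}
If $f$ is \'etale and \textup{(A)} holds, then \textup{(B1)} holds over a
finite extension of $K$.
\end{theorem}

\begin{proof}
It is enough to find a finite extension $L/K$ and a Zariski dense set
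$\{Q_0,Q_1,\ldots\}\subseteq X(L)$ that meets each $\Orbit_f(Q_n)$ in a finite
set, for then it meets every forward orbit in a finite set. Note that the
points $f^n(P)$ are distinct.

\Case{1}{$f$ is an automorphism}
Take $L=K$ and $Q_n=f^{-n}(P)$. As $P$ is not periodic, $\Orbit_f(Q_n)$
contains $Q_j$ only for $j\le n$. The Zariski closure $Z$ of the $Q_n$
satisfies $f^{-1}(Z)\subseteq Z$. The chain of closed sets $f^{-j}(Z)$
stabilizes, so $f(Z)=Z$. Thus $Z$ contains $\Orbit_f(P)$, and $Z=X$.

\Case{2}{$f$ is not an automorphism}
The Chevalley--Weil theorem~\cite[\S4.2]{Serre} says that under a finite
\'etale morphism of projective varieties over $K$, the preimages of all
$K$-points are defined over one finite extension $L$. Every geometric
fiber of $f$ has at least two points, so we can choose
\[
Q_n\in X(L)\quad\text{with}\quad f(Q_n)=f^{n+1}(P),\quad Q_n\ne f^n(P).
\]
The $Q_n$ are Zariski dense because their images are. No $Q_j$ lies in
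$\Orbit_f(P)$, since $f$ is injective on that orbit. As
$\Orbit_f(Q_n)\subseteq\{Q_n\}\cup\Orbit_f(P)$, we are done.
\end{proof}

\section{Surfaces and Higher Dimensional Varieties}\label{sec:all}

\begin{theorem}\label{thm:all}
For every smooth projective variety $X$, hypothesis \textup{(A)} implies
\textup{(B1)} over a finite extension of $K$.
\end{theorem}

We use bend and break in the following form: if $C'$ is an irreducible
curve on a smooth projective variety $X$ over an algebraically closed
field and $K_X\cdot C'<0$, then every point of $C'$ lies on a rational
curve in $X$; see~\cite{MM} or~\cite[Theorem~3.6]{Deb}. We find $C'$ by
iterating the ramification formula, a standard device;
cf.~\cite[\S2]{Fuj}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:etale} we may assume that the ramification divisor $R$
of $f$ is non-zero. From $K_X\sim f^*K_X+R$ we get
\[
(f^n)^*K_X\sim K_X-\sum_{i=0}^{n-1}(f^i)^*R.
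\]
By Bertini's theorem there is an irreducible curve $C\subseteq X_\Kbar$
through $P$ that is a complete intersection of very ample divisors. (If
$\dim X=1$, take $C=X$.) Each $(f^i)^*R$ is effective and non-zero, so its
intersection number with $C$ is at least~$1$. Therefore
\[
K_X\cdot(f^n)_*C\le K_X\cdot C-n<0\quad\text{for large $n$.}
\]
Bend and break, applied to $C'=f^n(C)$, gives a rational curve through
$f^n(P)$. The union of its forward images contains $\Orbit_f(f^n(P))$, so it
is Zariski dense. Enlarge $K$ so that the curve is parametrized over $K$,
and apply Lemma~\ref{lem:conj}.
\end{proof}

\appendix
\section{Formal Implications}\label{app}

\begin{lemma}\label{lem:formal}
Fix a finite extension $L/K$.
\begin{itemize}
\item[\textup{(a)}] Over $L$ we have
$\textup{(C3$\forall$)}\Rightarrow\textup{(C2$\exists$)}
\Leftrightarrow\textup{(C1)}$.
\item[\textup{(b)}] Suppose that for each closed $Y\subsetneq X$ defined
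over $L$, some $x\in X_f^\dense(L)$ is equivalent to no point of $Y(L)$.
Then \textup{(C3$\forall$)} holds over $L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)\enspace
Any set of pairwise inequivalent points of $X(L)$ extends to a complete set
of representatives. So (C2$\exists$) says exactly that some such set is
Zariski dense, and this follows from (C3$\forall$). Finitely many grand
orbits contain only finitely many points of such a set, so (C2$\exists$)
implies (C1). Conversely, assume (C1) and list the countably many proper
closed subsets of $X_\Kbar$ as $Z_1,Z_2,\ldots$. Choose $x_i\in X(L)$ outside
$Z_i$ and outside the grand orbits of $x_1,\ldots,x_{i-1}$. The $x_i$ are
pairwise inequivalent and Zariski dense.

\smallskip\noindent(b)\enspace
Let $Y$ be the Zariski closure of a complete set of representatives in
$X_f^\dense(L)$. It is defined over $L$, and every point of $X_f^\dense(L)$
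is equivalent to a point of $Y(L)$. Hence $Y=X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
E.~Amerik, F.~Bogomolov, and M.~Rovinsky.
Remarks on endomorphisms and rational points.
\emph{Compos. Math.}, 147:1819--1842, 2011.

\bibitem{BGT}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker.
The dynamical Mordell--Lang problem for \'etale maps.
\emph{Amer. J. Math.}, 132:1655--1675, 2010.

\bibitem{Bou}
N.~Bourbaki.
\emph{Lie groups and Lie algebras, Chapters 1--3}. Springer, 1989.

\bibitem{CS}
G.~S. Call and J.~H. Silverman.
Canonical heights on varieties with morphisms.
\emph{Compositio Math.}, 89:163--205, 1993.

\bibitem{Deb}
O.~Debarre.
\emph{Higher-dimensional algebraic geometry}. Springer, 2001.

\bibitem{Fuj}
Y.~Fujimoto.
Endomorphisms of smooth projective 3-folds with non-negative Kodaira
dimension. \emph{Publ. Res. Inst. Math. Sci.}, 38:33--92, 2002.

\bibitem{GSa}
D.~Ghioca and S.~Saleh.
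Zariski dense orbits for regular self-maps on split semiabelian varieties.
\emph{Canad. Math. Bull.}, 65:116--122, 2022.

\bibitem{GSc}
D.~Ghioca and T.~Scanlon.
Density of orbits of endomorphisms of abelian varieties.
\emph{Trans. Amer. Math. Soc.}, 369:447--466, 2017.

\bibitem{Huy}
D.~Huybrechts.
\emph{Lectures on K3 surfaces}. Cambridge University Press, 2016.

\bibitem{KO}
S.~Kobayashi and T.~Ochiai.
Meromorphic mappings onto compact complex spaces of general type.
\emph{Invent. Math.}, 31:7--16, 1975.

\bibitem{MM}
Y.~Miyaoka and S.~Mori.
A numerical criterion for uniruledness.
\emph{Ann. of Math. (2)}, 124:65--69, 1986.

\bibitem{MS}
P.~Morton and J.~H. Silverman.
Periodic points, multiplicities, and dynamical units.
\emph{J. Reine Angew. Math.}, 461:81--122, 1995.

\bibitem{Pak}
F.~Pakovich.
Grand orbits of endomorphisms of $(\PP^1)^d$, 2026. arXiv:2612.18910.

\bibitem{PS}
H.~Pasten and J.~H. Silverman.
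Propagation of Zariski dense orbits.
\emph{Rev. Mat. Iberoam.}, 42(3):855--902, 2026.
Numbering follows arXiv:2307.12097.

\bibitem{PR}
R.~Pink and D.~Roessler.
On Hrushovski's proof of the Manin--Mumford conjecture.
In \emph{Proceedings of the ICM (Beijing, 2002)}, Vol.~I, pages 539--546.

\bibitem{SS}
K.~Sano and T.~Shibata.
Zariski density of points with maximal arithmetic degree, 2020.
arXiv:2007.15180.

\bibitem{Serre}
J.-P. Serre.
\emph{Lectures on the Mordell--Weil theorem}. Vieweg, third edition, 1997.

\bibitem{Ueno}
K.~Ueno.
\emph{Classification theory of algebraic varieties and compact complex
spaces}. Lecture Notes in Math. 439. Springer, 1975.

\bibitem{Xie}
J.~Xie.
The existence of Zariski dense orbits for endomorphisms of projective
surfaces (with an appendix in collaboration with T.~Tucker), 2019.
arXiv:1905.07021.

\end{thebibliography}

\end{document}
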